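\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\urho}{\underline{\rho}_1}
\allowdisplaybreaks

\begin{document}
\title{A short proof of global existence for compressible flows of small
energy with a density--dependent second viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of T.~Zhang's theorem on the global existence,
uniqueness and large time behavior of classical solutions of small energy
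to the 2D or 3D compressible Navier--Stokes equations with
$\lambda=\lambda(\rho)$. The bounds for the density and the convergence to
equilibrium follow from the energy inequality and one differential
inequality at the $H^1$ level. The proof uses no time weights and no decay
estimate for the pressure as an input. Several hypotheses of the original
theorem are removed, and its clause on the regularity of $u_t$ is corrected.
\end{abstract}

\section{Introduction}
The subject of this paper is the barotropic Navier--Stokes system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)
=\mu\Delta u+\nabla((\mu+\lambda(\rho))\dv u)+\rho f
\end{array}\right.
\end{equation}
in $\R^N\times(0,\infty)$, $N=2$ or $3$, together with
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad
(\rho,u)\to(\trho,0)\ \text{ as }|x|\to\infty .
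\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The force $f$ is
prescribed and the shear viscosity $\mu$ is constant. Two numbers
$0<\trho<\brho$ are fixed, and we suppose that
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
P,\lambda\in C^1([0,\brho])\cap C^3((0,\brho]),\qquad
\mu>0,\qquad\mu+\lambda\geq0,\\
P'(\trho)>0,\qquad(\rho-\trho)(P(\rho)-P(\trho))>0
\ \text{ for }\rho\in[0,\brho]\setminus\{\trho\}.
\end{array}\right.
\end{equation}
Thus $P$ need not be monotone. We write $\|\cdot\|_k$ for the norm of
$L^k(\R^N)$, $\int$ for the integral over $\R^N$, and
$\dot v=v_t+u\cdot\nabla v$. The energy is
$$
E(t)=\int\Big(\frac12\rho|u|^2+G(\rho)\Big),\qquad
G(\rho)=\rho\int_{\trho}^{\rho}\frac{P(s)-P(\trho)}{s^2}\,ds .
$$

Zhang \cite[Theorem 1.1]{Z} showed that smooth data of small energy have a
global classical solution, however large their oscillations. We prove this
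theorem in the following form.

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $M>0$, $r\in(N,\infty)$ and
$\brho_1\in(\trho,\brho)$. There is $\eps>0$, depending only on these numbers
and on $N,\mu,\lambda,P,\trho,\brho$, with the following property. If
\begin{equation}\label{small}
\left\{\begin{array}{l}
0<\urho\leq\rho_0\leq\brho_1,\\[2pt]
E(0)+\sup_{t\geq0}\|f\|_2^2+\int_0^\infty\|f\|_2\,dt\leq\eps,\\[2pt]
\|\nabla u_0\|_2^2+\sup_{t\geq0}\|f\|_r\leq M,\\[2pt]
\rho_0-\trho,\ u_0\in H^3,\quad f\in C([0,\infty);H^2),\quad
f_t\in C([0,\infty);L^2),
\end{array}\right.
\end{equation}
then \eqref{NS}--\eqref{data} has exactly one solution with
$(\rho-\trho,u)\in C([0,\infty);H^3)$. It satisfies
\begin{gather}
\tfrac12\urho\leq\rho\leq\brho\quad\text{on }\R^N\times[0,\infty),
\label{c1}\\
(\rho_t,u_t)\in C([0,\infty);H^2\times H^1),\qquad
u_t,\nabla^2u\in C((0,\infty);H^\kappa)\ \text{ for all }\kappa<2,
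\label{c2}\\
\sup_{[0,T]}\big(\|(\rho-\trho,u)\|_{H^3}+\|\rho_t\|_{H^2}+\|u_t\|_{H^1}\big)
+\int_0^T\big(\|u\|_{H^4}^2+\|u_t\|_{H^2}^2\big)dt\leq K(T),\label{c3}\\
\lim_{t\to\infty}\int\big(|\rho-\trho|^4+\rho|u|^4+|\nabla u|^2\big)=0.
\label{c4}
\end{gather}
In particular $\rho\in C^1(\R^N\times[0,\infty))$, and $u_t$, $\nabla^2u$ are
continuous for $t>0$, so the solution is classical. Apart from the
parameters above, $K(T)$ depends only on $T$, $\urho$,
$\|(\rho_0-\trho,u_0)\|_{H^3}$ and $\sup_{[0,T]}(\|f\|_{H^2}+\|f_t\|_2)$.
\end{thm}

\begin{rem}
The hypotheses of \cite{Z} imply ours, with $r=2+q$ in the notation used
there. As in \cite{Z}, $\eps$ does not depend on $\urho$. We have dropped the
restrictions $q^2<4\mu/(\mu+\lambda)$ and, for $N=3$, $\lambda<3\mu$. We have
also dropped all smallness and global integrability conditions on $f_t$ and
$\nabla f$.
\end{rem}

\begin{rem}\label{correction}
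The statement in \cite{Z} also asserts that $u\in C^1([0,T];H^2)$, with a
bound for $\sup_t\|u_t\|_{H^2}$, and that $u_t$ is pointwise continuous up to
$t=0$. These assertions are false under the hypotheses made there. The
examples in the Appendix show that $u_t(\cdot,0)$ can be unbounded, and that
$\kappa=2$ is not allowed in \eqref{c2} even for positive times. We replace
them by the statements on $u_t$ in \eqref{c2}--\eqref{c3}, and we make the
dependence of $K(T)$ on $f$ explicit. Every other conclusion is retained.
\end{rem}

The proof rests on three observations. First, the $H^1$ bound requires only a
crude differential inequality. A rise of the $H^1$ functional from $L$ to $2L$
dissipates a fixed amount of energy, which is not available. So we never need
to integrate $|\nabla u|^3$ or a power of $|\rho-\trho|$ over all times.
Second, the density sees the effective viscous flux $F$ only through its time
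integral along a particle path. We bound this integral by testing the momentum
equation with a truncated Newtonian kernel carried by the particle. This uses
only the $H^1$ estimate, and is the same for $N=2,3$ and for small and large
times. Third, for large $t$ the pressure perturbation is close in $L^2$ to
$-F(\cdot,s)$, where $s\in[t-1,t]$ is a time at which $\nabla F$ is small.
This gives \eqref{c4}, again at the $H^1$ level. Higher derivatives therefore
matter only on bounded time intervals, where Gronwall's lemma controls them
without any smallness.

We close with a comparison to earlier work. The small energy theory is due to
Hoff \cite{H}, and \eqref{first} and \eqref{second} below are versions of his
two basic inequalities. The proof in \cite{Z} is a bootstrap on his two
time-weighted functionals. It also needs space-time estimates for
$\rho-\trho$, a weighted $L^{2+q}$ estimate for $\dot u$, which causes the
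restrictions on $\lambda$, and an energy estimate for $\nabla\dot u$. None of
these occurs here. For constant viscosities, Huang--Li--Xin \cite{HLX} and
Li--Xin \cite{LX} avoid the $L^{2+q}$ estimate and allow vacuum, which we do
not treat, but they keep the weighted bootstrap.

The idea of writing $F$ as a material derivative plus a commutator belongs to
Vaigant--Kazhikhov \cite{VK}, Lions \cite{Lions} and Desjardins \cite{D}.
Fan--Li--Li \cite{FLL} use a pointwise form of it in planar domains. Closest
to our density estimate are the works of Li \cite{Li} and Xu--Zhong \cite{XZ},
who use this idea to close global estimates at the $H^1$ level in $\R^3$. Both
have constant viscosities, and both use commutator estimates for Riesz
transforms within a coupled bootstrap. The first concerns heat conducting
flows with vacuum at infinity, and the second requires $\|\nabla u_0\|_2$ to
be small. The crossing argument in Proposition \ref{density} is the one behind
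Zlotnik's lemma \cite{Zl}; see also \cite{HLX,WZ}. Lemma \ref{lip} follows
\cite{Z,HLX} and uses an inequality of Beale--Kato--Majda type \cite{BKM}. No
result of these papers is assumed. We rely only on standard linear theory and,
as does \cite{Z}, on local existence.

\section{Global existence}
We start from the classical local theory; see \cite{MN,K} and Remark
\ref{iteration}.

\begin{lem}\label{local}
Let $\rho_0$ take its values in a compact interval $J\subset(0,\brho)$, and
let $(\rho_0-\trho,u_0)\in H^3$ and $f\in C([0,1];H^2)$. There is $T_0>0$,
depending only on $J$ and on upper bounds for these norms, such that
\eqref{NS}--\eqref{data} has a solution on $[0,T_0]$ with
$$
0<\inf\rho\leq\sup\rho<\brho,\qquad(\rho-\trho,u)\in C([0,T_0];H^3),\qquad
u\in L^2(0,T_0;H^4).
$$
It is the only solution with $(\rho-\trho,u)\in C([0,T_0];H^3)$.
\end{lem}

Let $[0,T^*)$ be the maximal interval of existence in this class, so that
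$0<\rho<\brho$ there. By \eqref{NS}, locally in time, $\rho_t\in C_tH^2$ and
$u_t\in C_tH^1\cap L^2_tH^2$. This justifies the computations below. The
letter $C$ denotes constants that depend only on
$M,r,\brho_1,N,\mu,\lambda,P,\trho,\brho$, and we take $\eps\leq1$.

Let $(\nabla u)^{jk}=\partial_ku^j$, and put
\begin{gather*}
p=P(\rho)-P(\trho),\qquad\nu=2\mu+\lambda(\rho)\geq\mu,\qquad
w=\nabla u-(\nabla u)^T,\\
F=\nu\dv u-p,\qquad S=FI+\mu w .
\end{gather*}
With $(\dv S)^j=\partial_kS^{jk}$, we have
\begin{equation}\label{mom}
\rho(\dot u-f)=\dv S=\nabla F+\mu\dv w,\qquad
\Delta u=\nabla\dv u+\dv w .
\end{equation}
The divergence and the curl of $\dv S$ are $\Delta F$ and $\mu\Delta w$. Hence
the Calder\'on--Zygmund inequality gives, for $k=2,4$,
\begin{equation}\label{CZ}
\|\nabla S\|_k\leq C\|\rho(\dot u-f)\|_k,\qquad
\|\nabla u\|_4\leq C(\|S\|_4+\|p\|_4).
\end{equation}
The following inequalities of Gagliardo--Nirenberg and Morrey hold in both
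dimensions:
\begin{equation}\label{GN}
\begin{gathered}
\|v\|_4\leq C\|v\|_2^{1-N/4}\|\nabla v\|_2^{N/4}
\leq C\|v\|_2^{1/4}\|v\|_{H^1}^{3/4},\\
\|v\|_\infty\leq C\|v\|_4^{1/4}\|v\|_{W^{1,4}}^{3/4},\qquad
|v(x+z)-v(x)|\leq C|z|^{1-N/4}\|\nabla v\|_4 .
\end{gathered}
\end{equation}
Throughout the paper we abbreviate
$$
a(t)=\|\nabla u\|_2,\qquad Y(t)=\int\rho|\dot u|^2,\qquad
y(t)=\int\Big(\frac\mu2|\nabla u|^2+\frac{\mu+\lambda}2(\dv u)^2-p\dv u\Big).
$$

\begin{prop}
For $t<T^*$,
\begin{equation}\label{energy}
\int\big(\rho|u|^2+|\rho-\trho|^2+p^2\big)+\int_0^ta^2\,d\tau\leq C\eps .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{hyp}, the functions $G$, $p^2$ and $(\rho-\trho)^2$ are comparable
on $(0,\brho]$. We have $\rho G'-G=p$, so $\frac d{dt}\int G=-\int p\dv u$.
Testing the momentum equation with $u$ now gives
$E'+\mu a^2\leq\int\rho f\cdot u\leq C\|f\|_2E^{1/2}$. Hence
$E^{1/2}\leq\eps^{1/2}+C\eps$, and \eqref{energy} follows by integration.
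\end{proof}

\begin{prop}\label{H1}
If $\eps$ is small, then for $0\leq s\leq t<T^*$,
\begin{equation}\label{H1bound}
a\leq C,\qquad|y|\leq Ca,\qquad y'+\tfrac12Y\leq C(a+\|f\|_2^2),\qquad
\int_s^tY\,d\tau\leq C(1+t-s).
\end{equation}
\end{prop}
\begin{proof}
For an $N\times N$ matrix $A$ let
$$
W(\rho,A)=\frac\nu2(\tr A)^2+\frac\mu4|A-A^T|^2-p\tr A .
$$
Then $S=\partial_AW(\rho,\nabla u)$. Also $y=\int W(\rho,\nabla u)$, because
$\frac12\|w\|_2^2=\|\nabla u\|_2^2-\|\dv u\|_2^2$. The material derivatives of
$\rho$ and $\nabla u$ are $-\rho\dv u$ and $\nabla\dot u-(\nabla u)^2$.
Therefore
$$
y'=\int(\dot W+W\dv u)
=\int\Big(S:\nabla\dot u-S:(\nabla u)^2+(W-\rho\,\partial_\rho W)\dv u\Big).
$$
By \eqref{mom}, $\int S:\nabla\dot u=-Y+\int\rho f\cdot\dot u$. The other two
integrands are bounded by $C(|\nabla u|^2+|\nabla u|^3)$. Thus
\begin{equation}\label{first}
y'+\tfrac34Y\leq C\big(a^2+a\|\nabla u\|_4^2+\|f\|_2^2\big).
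\end{equation}
Since $\|p\|_2+\|p\|_4\leq C$, we have $\|S\|_2\leq C(1+a)$, and
\eqref{CZ}--\eqref{GN} give
\begin{equation}\label{L4}
\|S\|_{H^1}\leq C(1+a+Y^{1/2}),\qquad
\|\nabla u\|_4^2\leq C(1+a)^2+C(1+a)^{1/2}Y^{3/4}.
\end{equation}
By Young's inequality,
\begin{equation}\label{crude}
y'+\tfrac12Y\leq Ca(1+a)^5+C\|f\|_2^2 .
\end{equation}
Moreover, by the definition of $y$,
\begin{equation}\label{ya}
\tfrac\mu2a^2-Ca\leq y\leq C(a+a^2).
\end{equation}

Fix a constant $L\geq1$, of the same kind as $C$, with $y(0)\leq L$. If $y$
ever reaches $2L$, there is an interval $[t_1,t_2]$ on which $L\leq y\leq2L$,
with $y(t_1)=L$ and $y(t_2)=2L$. On this interval $C^{-1}\leq a\leq C$ by
\eqref{ya}. So the right side of \eqref{crude} is bounded by a constant, and
hence by $Ca^2$. Then
$$
1\leq y(t_2)-y(t_1)\leq C\int_{t_1}^{t_2}a^2\,d\tau\leq C\eps,
$$
which is false for small $\eps$. Consequently $y<2L$ and $a\leq C$ on
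$[0,T^*)$. The other assertions follow from \eqref{crude} and \eqref{ya}.
\end{proof}

A particle path is a solution of $X'(t)=u(X(t),t)$. Since $u$ is bounded and
Lipschitz in $x$, locally in time, each point of $\R^N\times[0,T^*)$ lies on a
path defined on $[0,T^*)$.

\begin{prop}\label{flux}
There is $\theta=\theta(N,r)>0$ such that, for small $\eps$, every particle
path satisfies
\begin{equation}\label{Fint}
\Big|\int_s^tF(X(\tau),\tau)\,d\tau\Big|\leq C\eps^\theta(1+t-s),
\qquad0\leq s\leq t<T^* .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{energy} and $a\leq C$,
$$
\trho\|u\|_2^2\leq\int\rho|u|^2+\|\rho-\trho\|_2\|u\|_4^2
\leq C\eps^{1/2}(1+\|u\|_2^2).
$$
For small $\eps$, this and \eqref{GN}, \eqref{L4} yield in turn
\begin{equation}\label{usmall}
\begin{gathered}
\|u\|_2\leq C\eps^{1/4},\qquad\|u\|_4\leq C\eps^{1/16},\\
\|\nabla u\|_4\leq C(1+Y)^{1/2},\qquad
\|u\|_\infty\leq C\eps^{1/64}(1+Y)^{1/2}.
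\end{gathered}
\end{equation}

Let $\Gamma$ be the fundamental solution of $-\Delta$, multiplied by a smooth
cutoff which is supported in the unit ball and equals $1$ near $0$. Then
$-\Delta\Gamma=\delta_0-\eta$ with $\eta\in C_c^\infty$, and
$$
|\nabla\Gamma(z)|\leq C|z|^{1-N},\qquad|\nabla^2\Gamma(z)|\leq C|z|^{-N}.
$$
In particular $|\int\nabla\Gamma\cdot v|\leq C_k\|v\|_k$ for every $k>N$. In
the integrals below, $\Gamma$ and $\eta$ are evaluated at $z$, and the fluid
variables at $(X(t)+z,t)$. As $\dv w$ is divergence free, \eqref{mom} gives
$$
F(X(t),t)=\int\eta F+\int\nabla\Gamma\cdot\nabla F
=\int\eta F+\int\nabla\Gamma\cdot\rho(\dot u-f).
$$
By the mass equation,
$$
\rho\dot u^j=\frac d{dt}\big[(\rho u^j)(X(t)+z,t)\big]
+\dv\big(\rho u^j(u-X')\big).
$$
We insert this and integrate by parts over $|z|>\delta$. The boundary term is
$O(\delta)$, because $u-X'=O(|z|)$. Letting $\delta\to0$, we obtain
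\begin{equation}\label{rep}
F(X(t),t)=\frac d{dt}\int\nabla\Gamma\cdot\rho u
-\int\partial_j\partial_k\Gamma\,\rho u^j(u-X')^k
+\int\eta F-\int\nabla\Gamma\cdot\rho f .
\end{equation}
Fix $r_1=(N+r)/2$. By Morrey's inequality the second integrand is at most
$C|z|^{1-N/4-N}\|u\|_\infty\|\nabla u\|_4$, which is integrable over the unit
ball. The four integrals in \eqref{rep} are therefore bounded, respectively,
by
\begin{gather*}
C\|u\|_4\leq C\eps^{1/16},\qquad
C\|u\|_\infty\|\nabla u\|_4\leq C\eps^{1/64}(1+Y),\\
C\|F\|_2\leq C(a+\eps^{1/2}),\qquad
C\|f\|_{r_1}\leq C\|f\|_2^{\vartheta}\|f\|_r^{1-\vartheta}
\leq C\eps^{\vartheta/2},
\end{gather*}
where $\vartheta=\vartheta(N,r)>0$. Integrate \eqref{rep} over $[s,t]$, and
use \eqref{H1bound} and $\int_s^ta\,d\tau\leq C\eps^{1/2}(t-s)^{1/2}$.
\end{proof}

\begin{prop}\label{density}
Let $\brho_2=\frac12(\brho_1+\brho)$. If $\eps$ is small, independently of
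$\urho$, then $\frac12\urho<\rho<\brho_2$ on $\R^N\times[0,T^*)$.
\end{prop}
\begin{proof}
Let $\Lambda'(\rho)=\nu(\rho)/\rho\geq\mu/\rho$. Along a particle path,
\begin{equation}\label{ode}
\frac d{dt}\Lambda(\rho)+p=-F .
\end{equation}
If $\rho$ reaches $\brho_2$ on the path, there is an interval $[s,t]$ during
which it passes from $\brho_1$ to $\brho_2$ and stays between them. By
\eqref{ode} and \eqref{Fint},
$$
\mu\log(\brho_2/\brho_1)+(t-s)\min_{[\brho_1,\brho_2]}p
\leq C\eps^\theta(1+t-s).
$$
If $\rho$ reaches $\frac12\urho$, there is likewise an interval during which
it passes from $\frac34\urho$ to $\frac12\urho$ and stays between them. Since
$\urho\leq\trho$ by \eqref{data}, we get
$$
\mu\log\tfrac32+(t-s)\min_{[0,3\trho/4]}(-p)\leq C\eps^\theta(1+t-s).
$$
Both minima are positive by \eqref{hyp}, so both inequalities fail for small
$\eps$.
\end{proof}

The number $\eps$ is now fixed, and it remains to propagate regularity. Let
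$T\leq T^*$ be finite. We work on $[0,T)$, and $K$ denotes constants with the
dependence allowed for $K(T)$ in Theorem \ref{main}.

\begin{lem}\label{lip}
Let $m(t)=1+\|S\|_{W^{1,4}}$. Then
\begin{equation}\label{mid}
\int_0^Tm^2\,dt\leq K,\qquad\|\nabla\rho\|_4\leq K,\qquad
\|\nabla u\|_\infty+\|\nabla^2u\|_4\leq Km .
\end{equation}
\end{lem}
\begin{proof}
Apply $\partial_t+\dv(u\,\cdot)$ to each component of
$\rho(\dot u-f)=\dv S$. The result, an identity in $L^2_tL^2$ locally in time,
is
$$
\rho\ddot u-\rho\dot f=\dv\big(\dot S+S\dv u-S(\nabla u)^T\big).
$$
The matrix in parentheses equals
$$
\nu(\dv\dot u)I+\mu\big(\nabla\dot u-(\nabla\dot u)^T\big)
+O(|\nabla u|+|\nabla u|^2).
$$
Also $\|\dot f\|_2\leq\|f_t\|_2+\|u\|_4\|\nabla f\|_4\leq K$. We test with
$\dot u$. The first two terms of the matrix contribute
$\int(\mu|\nabla\dot u|^2+(\mu+\lambda)(\dv\dot u)^2)$, so by \eqref{usmall},
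\begin{equation}\label{second}
Y'+\mu\|\nabla\dot u\|_2^2\leq C(a^2+\|\nabla u\|_4^4)+KY^{1/2}\leq K(1+Y)^2 .
\end{equation}
We know that $Y(0)\leq K$ and $\int_0^TY\,dt\leq K$. Gronwall's lemma gives
$Y\leq K$ and $\int_0^T\|\dot u\|_{H^1}^2dt\leq K$. By \eqref{CZ} and
\eqref{L4}, $m\leq K(1+\|\dot u\|_{H^1})$, which proves the first bound.

Let $Z=e+\|\nabla\rho\|_4$. From $\dv u=(F+p)/\nu$ and the second identity in
\eqref{mom},
$$
\|\dv u\|_\infty+\|w\|_\infty\leq Cm,\qquad
\|\nabla^2u\|_4\leq C(\|\nabla\dv u\|_4+\|\nabla w\|_4)\leq CmZ .
$$
Lemma \ref{log}, applied to $\dv u$ and $w$, now gives
$\|\nabla u\|_\infty\leq Cm\log(e+CmZ)\leq Cm^2\log Z$. Differentiating the
mass equation and testing with $|\nabla\rho|^2\nabla\rho$, we find
$$
Z'\leq C\|\nabla u\|_\infty Z+C\|\nabla^2u\|_4\leq Cm^2Z\log Z .
$$
Hence $Z\leq K$ and $\|\nabla u\|_{W^{1,4}}\leq Km$, and \eqref{mid} follows.
\end{proof}

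For the last step we divide the momentum equation by $\rho$. With
$\alpha=\mu/\rho$ and $\beta=(\mu+\lambda)/\rho\geq0$ it becomes
\begin{equation}\label{par}
u_t+\A u=\Phi(\rho,u),\qquad\A v=-\dv(\alpha\nabla v)-\nabla(\beta\dv v),
\end{equation}
where
$$
\Phi(\rho,u)=f-u\cdot\nabla u-\rho^{-1}P'(\rho)\nabla\rho
+\rho^{-2}\big(\mu(\nabla\rho\cdot\nabla)u+(\mu+\lambda)(\dv u)\nabla\rho\big).
$$
For $v\in H^2$, the field $\Delta v-\nabla\dv v$ is orthogonal to gradients.
Since $\|\nabla\rho\|_4\leq K$, it follows that
\begin{equation}\label{garding}
\begin{aligned}
-\int\A v\cdot\Delta v
&=\int\dv(\alpha\nabla v)\cdot\Delta v+\int\nabla(\beta\dv v)\cdot\nabla\dv v\\
&\geq\frac\mu\brho\|\Delta v\|_2^2-K\|\nabla v\|_4\|\Delta v\|_2 .
\end{aligned}
\end{equation}

\begin{prop}\label{H3}
We have $T^*=\infty$, and \eqref{c2}--\eqref{c3} hold.
\end{prop}
\begin{proof}
Let $Q^2=1+\|\nabla^3\rho\|_2^2+\|\nabla^3u\|_2^2$. By \eqref{energy} and
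\eqref{usmall}, $\|(\rho-\trho,u)\|_{H^3}\leq CQ$. Let $\varphi$ be a fixed
function in $C^3((0,\brho])$. The chain rule and \eqref{mid} give
$\|\nabla\varphi(\rho)\|_4\leq K$ and
$$
\|\nabla^3\varphi(\rho)\|_2\leq K\big(\|\nabla^3\rho\|_2
+\|\nabla\rho\|_4\|\nabla^2\rho\|_4
+\|\nabla\rho\|_4^2\|\nabla\rho\|_\infty\big)\leq KQ,
$$
so that $\|\nabla\varphi(\rho)\|_{H^2}\leq KQ$. Using $L^\infty\times L^2$ for
$k=1$ and $L^4\times L^4$ for $k=2,3$, we get
\begin{equation}\label{prod}
\sum_{k=1}^3\big\||\nabla^ku|\,|\nabla^{4-k}\varphi(\rho)|\big\|_2
\leq K(mQ+\|\nabla^3u\|_4).
\end{equation}

Let $v=\partial_i\partial_ju$ and
$\varrho=\partial_i\partial_j\partial_l\rho$. Differentiating \eqref{par} and
the mass equation gives
$$
v_t+\A v=R_1,\qquad\varrho_t+u\cdot\nabla\varrho=R_2 .
$$
Here $R_1$ consists of $\nabla^2f$, $\nabla^2(u\cdot\nabla u)$, a term
$\nabla^3\varphi(\rho)$, and products of the kind in \eqref{prod}. The term
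$R_2$ consists of such products and $\rho\nabla^3\dv u$. As
$\|\nabla^2(u\cdot\nabla u)\|_2\leq C\|u\|_{W^{1,\infty}}Q\leq KmQ$, we have
$$
\|R_1\|_2\leq K(mQ+\|\nabla^3u\|_4),\qquad
\|R_2\|_2\leq K(mQ+\|\nabla^3u\|_4+\|\nabla^4u\|_2).
$$
Test the first equation with $-\Delta v$ and the second with $\varrho$; the
latter is justified by Friedrichs' mollification lemma. Summing over the
indices and using \eqref{garding}, we obtain
$$
(Q^2)'+\frac{2\mu}\brho\|\nabla^4u\|_2^2
\leq K(mQ+\|\nabla^3u\|_4)(Q+\|\nabla^4u\|_2)
\leq\frac\mu\brho\|\nabla^4u\|_2^2+Km^2Q^2 .
$$
The last step uses $\|\nabla^3u\|_4\leq CQ^{1/4}(Q+\|\nabla^4u\|_2)^{3/4}$ and
Young's inequality. By \eqref{mid} and Gronwall's lemma, $Q\leq K$ and
$\int_0^T\|u\|_{H^4}^2dt\leq K$. If $T^*$ were finite, we could take $T=T^*$,
and Proposition \ref{density} and Lemma \ref{local} would extend the solution
beyond $T^*$. So $T^*=\infty$. The equations now give \eqref{c3} and the first
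half of \eqref{c2}.

The second half is parabolic smoothing, which we verify by the usual freezing
of coefficients. Since $Q\leq K$, we have
$\|\nabla u\|_\infty+\|\nabla^2u\|_4+\|\nabla\rho\|_\infty\leq K$, and hence
$\|R_1\|_2\leq K$. The elliptic operator $\A(t)$ has Lipschitz coefficients.
It is nonnegative and self-adjoint in $L^2$ with domain $H^2$, and
$\|\cdot\|_{H^2}\leq K(\|\A(t)\cdot\|_2+\|\cdot\|_2)$ by \eqref{garding}. By
the spectral theorem and interpolation,
$\|e^{-\tau\A(t)}\|_{L^2\to H^\kappa}\leq K\tau^{-\kappa/2}$ for
$0<\tau\leq T$ and $0\leq\kappa\leq2$. Also
$\|\A(t)-\A(s)\|_{H^2\to L^2}\leq K|t-s|$, because $\|\rho_t\|_{H^2}\leq K$.
Therefore Duhamel's formula
$$
v(t)=e^{-t\A(t)}v(0)
+\int_0^te^{-(t-s)\A(t)}\big[R_1(s)+(\A(t)-\A(s))v(s)\big]ds
$$
and $v\in L^2(0,T;H^2)$ show that $t^{\kappa/2}\|v(t)\|_{H^\kappa}$ is bounded
on $(0,T]$ for each $\kappa\in[0,2)$. Interpolating with $v\in C_tL^2$, we get
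$\nabla^2u\in C((0,\infty);H^\kappa)$ for all $\kappa<2$. By \eqref{par}, the
same holds for $u_t$.
\end{proof}

Uniqueness follows from Lemma \ref{local}, and \eqref{c1} from Proposition
\ref{density}. The solution is classical because $H^\kappa$ embeds in the
bounded continuous functions for $\kappa>3/2$. Only \eqref{c4} is left.

\section{Large time behavior}
In this section $o(1)$ refers to $t\to\infty$. By \eqref{energy} and
\eqref{small},
$$
\int_{t-2}^{t}\big(a+a^2+\|f\|_2^2\big)d\tau=o(1).
$$
Choose $t_1\in[t-2,t-1]$ and $t_2\in[t-\frac12,t]$ with $a(t_i)=o(1)$. By
\eqref{H1bound}, $y(t_i)=o(1)$. Integrating the differential inequality in
\eqref{H1bound} over $[t_1,t]$ and over $[t_1,t_2]$, we find
\begin{equation}\label{ysmall}
y(t)\leq o(1),\qquad\int_{t-1}^{t-1/2}Y\,d\tau=o(1).
\end{equation}
So there is $s\in[t-1,t-\frac12]$ at which $a^2+Y+\|f\|_2^2=o(1)$. We freeze
the flux at this time and put $F_*(x)=F(x,s)$. By \eqref{CZ} and \eqref{GN},
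$$
\|F_*\|_2\leq C,\qquad\|\nabla F_*\|_2+\|F_*\|_4=o(1).
$$

On $[s,t]$ consider $h=p+F_*$. It satisfies
$$
h(\cdot,s)=(\nu\dv u)(\cdot,s),\qquad
\dot h=-\rho P'(\rho)\dv u+u\cdot\nabla F_* .
$$
We have $\frac d{d\tau}\int\rho h^2=2\int\rho h\dot h$, and
$\int_s^t\|u\|_\infty d\tau\leq C$ by \eqref{usmall} and \eqref{H1bound}.
Hence
$$
\|\sqrt\rho\,h(t)\|_2\leq Ca(s)
+C\int_s^t\big(a+\|u\|_\infty\|\nabla F_*\|_2\big)d\tau=o(1).
$$
By \eqref{c1}, $\|h(t)\|_2=o(1)$. Now we substitute $p=h-F_*$ at time $t$.
With \eqref{ysmall}, this gives
\begin{gather*}
\frac\mu2a^2\leq y+\int p\dv u=y+\int h\dv u+\int u\cdot\nabla F_*\leq o(1),\\
\int p^4=\int p^3h-\int p^3F_*\leq C(\|h\|_2+\|F_*\|_4)=o(1).
\end{gather*}
Finally, $|\rho-\trho|\leq C|p|$, and $\|u\|_4\leq Ca^{N/4}$ by \eqref{GN}.
This proves \eqref{c4} and completes the proof of Theorem \ref{main}.
\hfill$\square$

\section{Appendix}
We first prove the standard logarithmic inequality used in Lemma \ref{lip}.

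\begin{lem}\label{log}
For $N=2,3$ and $g\in L^2\cap W^{1,4}$,
$$
\|\nabla^2\Delta^{-1}g\|_\infty
\leq C\big(1+\|g\|_2+\|g\|_\infty\log(e+\|\nabla g\|_4)\big).
$$
\end{lem}
\begin{proof}
Write $\nabla^2\Delta^{-1}g=-\int_0^\infty\nabla^2e^{\tau\Delta}g\,d\tau$. The
integrand is bounded pointwise by each of
$$
C\tau^{-1/2-N/8}\|\nabla g\|_4,\qquad C\tau^{-1}\|g\|_\infty,\qquad
C\tau^{-1-N/4}\|g\|_2 .
$$
Use these on $(0,\delta)$, $(\delta,1)$ and $(1,\infty)$ respectively, with
$\delta=(e+\|\nabla g\|_4)^{-8}$.
\end{proof}

\begin{rem}\label{iteration}
Lemma \ref{local} is usually stated for smooth coefficients and $f=0$. We
recall the standard iteration, to show that it needs only our hypotheses.
Given $U$ with $\sup_{[0,T_0]}\|U\|_{H^3}^2+\int_0^{T_0}\|U\|_{H^4}^2dt\leq
B^2$, solve in turn the linear equations
$$
\rho_t+\dv(\rho U)=0,\qquad u_t+\A u=\Phi(\rho,U)
$$
with data $(\rho_0,u_0)$. If $B\sqrt{T_0}$ is small, $\rho$ stays in a fixed
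compact subinterval of $(0,\brho)$, and $\rho-\trho$ stays in a fixed ball of
$C_tH^3$. As $H^2$ is an algebra and $P,\lambda\in C^3$, we have
$\|\Phi\|_{H^2}\leq K_0(1+B^2)$. The linear parabolic estimate based on
\eqref{garding} gives
$\sup\|u\|_{H^3}^2+\int_0^{T_0}\|u\|_{H^4}^2dt\leq K_1(1+T_0B^4)$, where
$K_0,K_1$ are independent of $B$. This is at most $B^2$ if $B^2=2K_1$ and
$T_0\leq B^{-4}$. Since $H^2\cdot H^{-1}\subset H^{-1}$, differences satisfy
\begin{gather*}
\sup_t\|\delta\rho\|_2\leq K_B\sqrt{T_0}\,\|\delta U\|_{L^2_tH^1},\\
\|(\delta\A)u\|_{H^{-1}}+\|\delta\Phi\|_{H^{-1}}
\leq K_B(\|\delta\rho\|_2+\|\delta U\|_2).
\end{gather*}
So $U\mapsto u$ is a contraction in $L^\infty_tL^2\cap L^2_tH^1$ for small
$T_0$. The difference estimates use only $H^3$ bounds, and give uniqueness as
well.
\end{rem}

\begin{rem}
Here are the two examples announced in Remark \ref{correction}. In both,
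$\rho_0=\trho$ and $\delta>0$ is small, and the data satisfy all the
hypotheses of \cite[Theorem 1.1]{Z}. We write
$\nabla^\perp=(\partial_2,-\partial_1)$, with a third component $0$ if $N=3$,
and $\mu_0=\mu/\trho$.

(a) Let $f=0$ and
$u_0=\delta\nabla^\perp\big(\chi(x)x_2^3\log\log(1/|x|)\big)$, where
$\chi\in C_c^\infty(\{|x|<\frac14\})$ equals $1$ near $0$. Near $0$ we have
$|\nabla^3u_0|\leq C/(|x|\log(1/|x|))$, so $u_0\in H^3$. On the other hand,
$\Delta u_0^1=6\delta\log\log(1/|x|)+O(1)$. Thus
$u_t(\cdot,0)=\mu_0\Delta u_0-u_0\cdot\nabla u_0$ is unbounded near $0$. It is
neither continuous nor in $H^2$.

(b) Let $\zeta\neq0$ be a real Schwartz function with $\hat\zeta$ supported in
$|\xi|<\frac12$, and let $0\leq\psi\in C_c^\infty((1,2))$, $\psi\neq0$. Put
$$
e_k=2^{-k}\nabla^\perp(\zeta\cos2^kx_1),\qquad
g=\sum_{k\geq1}k^{-1/2}4^{-k}\psi(4^k(1-t))\,e_k .
$$
The terms have disjoint supports in time, so $g\in C_tW^{2,l}\cap C^1_tL^l$
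for all $l\in[2,\infty)$, and $g(\cdot,1)=0$. The solution of
$U_t-\mu_0\Delta U=g$, $U(\cdot,0)=0$, is divergence free and lies in
$C_tW^{3,l}\cap C^1_tW^{1,l}$. The $\hat e_k$ have disjoint supports, on which
$|\xi|\approx2^k$ and $|\hat U(\xi,1)|\geq ck^{-1/2}16^{-k}|\hat e_k(\xi)|$.
Since $\|e_k\|_2\geq c>0$ and $\sum1/k=\infty$, we get
$U_t(\cdot,1)=\mu_0\Delta U(\cdot,1)\notin H^2$. Now take
$\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,2]$, and set
$$
\rho=\trho,\qquad u=\delta\chi(t)U,\qquad
f=\delta\chi g+\delta\chi'U+u\cdot\nabla u .
$$
This solves \eqref{NS} with $u_0=0$. The force has compact support in time and
is $O(\delta)$ in $C_tW^{2,l}\cap C^1_tL^l$ for each such $l$. Nevertheless
$u_t(\cdot,1)\notin H^2$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of
smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984),
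61--66.

\bibitem{D} B. Desjardins, Regularity of weak solutions of the compressible
isentropic Navier--Stokes equations, Comm. Partial Differential Equations 22
(1997), 977--1008.

\bibitem{FLL} X. Fan, Jiaxu Li, Jing Li, Global strong and weak solutions to
the initial-boundary-value problem of two-dimensional compressible
Navier--Stokes system with large data and vacuum, Arch. Ration. Mech. Anal.
245 (2022), 239--278.

\bibitem{H} D. Hoff, Global solutions of the Navier--Stokes equations for
multidimensional compressible flow with discontinuous initial data,
J. Differential Equations 120 (1995), 215--254.

\bibitem{HLX} X. Huang, Jing Li, Z. Xin, Global well-posedness of classical
solutions with large oscillations and vacuum to the three-dimensional
isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65
(2012), 549--585.

\bibitem{K} S. Kawashima, Systems of a hyperbolic-parabolic composite type,
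with applications to the equations of magnetohydrodynamics, doctoral thesis,
Kyoto University, 1983.

\bibitem{Li} Jinkai Li, Global small solutions of heat conductive compressible
Navier--Stokes equations with vacuum: smallness on scaling invariant quantity,
arXiv:1906.08712.

\bibitem{LX} Jing Li, Z. Xin, Global well-posedness and large time asymptotic
behavior of classical solutions to the compressible Navier--Stokes equations
with vacuum, arXiv:1310.1673.

\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2:
Compressible Models, Oxford University Press, 1998.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the
equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ.
20 (1980), 67--104.

\bibitem{VK} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions
to the two-dimensional Navier--Stokes equations for a compressible viscous
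fluid, Siberian Math. J. 36 (1995), 1108--1141.

\bibitem{WZ} G. Wu, X. Zhong, Long-time behavior to the 3D isentropic
compressible Navier--Stokes equations, arXiv:2407.17439.

\bibitem{XZ} L. Xu, X. Zhong, Scaling-invariant smallness and global strong
solutions to the three-dimensional isentropic compressible Navier--Stokes
equations with a non-vacuum far-field density, arXiv:2611.22550.

\bibitem{Z} T. Zhang, Global solutions of compressible Navier--Stokes
equations with a density--dependent viscosity coefficient, arXiv:0904.1659.

\bibitem{Zl} A. A. Zlotnik, Uniform estimates and stabilization of symmetric
solutions of a system of quasilinear equations, Differ. Equ. 36 (2000),
701--716.
\end{thebibliography}
\end{document}
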